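\documentclass[reqno]{amsart}

\usepackage{a4wide}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof that sets of small Nagata dimension are null permeable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $\Theta\subset\R^d$ is {\it null permeable} if any two points of $\R^d$
can be joined by almost shortest paths that avoid $\Theta$, except possibly at
their ends. Leobacher, Rajala, Steinicke, and Thuswaldner proved that every set
of Nagata dimension at most $d-2$ has this property. We give a short proof of
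their theorem, based on the game of Hex and the parallelogram law. It uses no
measure theory, and the only result it takes for granted is Brouwer's fixed
point theorem.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Context of the paper}
A point in the plane can be bypassed at an arbitrarily small cost in length,
whereas a line cannot be bypassed at all. Null permeability expresses that a
subset of $\R^d$ behaves like the point. It is the strongest of the permeability
properties studied in \cite{LS22,LRST}, and it is equivalent to the metric
removability of Kalmykov, Kovalev, and Rajala~\cite{KKR19}.

By a theorem of Mazurkiewicz, a set of topological dimension at most $d-2$ does
not cut $\R^d$ (see \cite[\S59, II, Theorem~1]{Kuratowski68}). Leobacher,
Rajala, Steinicke, and Thuswaldner \cite[Theorem~3.16]{LRST} found a metric
counterpart: {\em every subset of $\R^d$ of Nagata dimension at most $d-2$ is
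null permeable.} This is the main theorem of their dimension theory, and it
yields null permeability of a large class of self-similar sets in dimension
$d\ge3$ \cite[Theorem~4.14]{LRST}.

The proof in \cite{LRST}, which is the only one we know of, has four stages.
First, a covering theorem for simplices shows that the set is porous, {\it i.e.},
that it has holes at all places and scales. Second, a separation theorem for
simplices, applied to finitely many configurations of small balls, gives paths
of bounded length between holes. Third, these paths are strung together along
dyadic scales, so that the complement of the set is quasi convex. Fourth, the
quasi convexity constant is lowered to $1$. This last stage uses Lebesgue's
density theorem, a Fubini argument from \cite{LS22}, the replacement of countably
many subpaths, and a further limiting construction for end points that lie in
the set.

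\subsection*{Contributions of the present paper}
We prove the same theorem, for arbitrary sets and all $d\ge2$, with two
simplifications.

The first two stages become a single statement, Lemma~\ref{lem:cross}. The
hypothesis provides a cover by $d-1$ families of small, well separated sets. We
regard these families as $d-1$ players of $d$-dimensional Hex on a thin box, and
give all remaining points of the board to the last player. None of the first
$d-1$ players can win, so the last one does. The winning path stays away from
the set, and its length is bounded by the size of the board. This gives both the
holes and the paths between them.

The fourth stage becomes one inequality. A detour through a hole at distance at
most $t$ from the midpoint of a unit segment costs a length of order $t^2$, but
inside the hole a length of order $t$ can be traveled in a straight line. So the
optimal quasi convexity constant, if finite, cannot exceed~$1$.

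We keep from \cite{LRST} the plan of joining holes and the dyadic chain of the
third stage (Lemma~\ref{lem:chain}; {\it cf.}~\cite[Lemmas~3.24 and~3.25]{LRST}),
but we use no result of that paper. The Hex theorem and the argument we give for
it are taken from Gale~\cite{Gale79}. Coloring a Hex board by means of a Nagata
cover is also a known device. Le Donne \cite[Section~2]{LeDonne} used it with two
colors to study translation invariant metrics on $\R$, and Hex gives lower bounds
for asymptotic dimension in a similar way (see {\it e.g.}~\cite{BB}). What we add
is the use of a spare color to construct paths, and the midpoint estimate.

Section~\ref{sec:prel} contains the definitions and the Hex theorem.
Section~\ref{sec:main} contains the main theorem and its proof.

\section{Preliminaries}\label{sec:prel}
This section fixes the terminology and supplies the one topological fact that we
need.

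\subsection{Basic definitions}
We write $\norm{\cdot}$ for the Euclidean norm, $B_r(x)$ for the open ball of
radius $r$ around $x$, and $\dist(X,Y)$ for the infimum of the distances between
points of $X$ and points of $Y$, with $\inf\emptyset=\infty$. A {\em path} is a
continuous map $\gamma$ from a compact interval to $\R^d$. Its length is
$\ell(\gamma)$, and its image is again denoted by $\gamma$. The line segment from
$x$ to $y$ is $\overline{xy}$.

\begin{definition}[Null permeability; {\cite[Definition~1.2]{LRST}}]
A set $\Theta\subset\R^d$ is {\em null permeable} if, given $x,y\in\R^d$ and
$\delta>0$, there is a path $\gamma$ from $x$ to $y$ such that
$\gamma\cap\Theta\subset\{x,y\}$ and $\ell(\gamma)\le\norm{y-x}+\delta$.
\end{definition}

\begin{definition}[Nagata dimension; {\cite[Definition~3.12~(2)]{LRST}}]
\label{def:nagata}
We have $\dim_N(\Theta)\le n$ if there is $c\in(0,1]$ with the following
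property. For each $s>0$ there are $n+1$ families of sets of diameter at most $s$
that together cover $\Theta$, such that distinct members of the same family have
distance at least $cs$.
\end{definition}

This is the form of the definition that is used throughout \cite{LRST}. For the
equivalent forms we refer to \cite[Proposition~2.5]{LS05}.

\subsection{The Hex theorem}
For an integer $k\ge1$ let $G_k:=\{0,\ldots,k\}^d$. Points $m,m'\in G_k$ are
{\em adjacent} if $|m_j-m'_j|\le1$ for all $j$. A {\em walk} is a finite sequence
in $G_k$ whose consecutive terms are adjacent. The following lemma is a weak form
of the $d$-dimensional Hex theorem. We include its derivation from Brouwer's
theorem, which says that a continuous map of a closed cube into itself has a
fixed point.

\begin{lemma}[{\cite{Gale79}}]\label{lem:hex}
Give each point of $G_k$ one of the colors $1,\ldots,d$. Then for some $i$ there
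is a walk of points of color $i$ from the face $\{m_i=0\}$ to the face
$\{m_i=k\}$.
\end{lemma}

\begin{proof}
Suppose not. Let $R_i$ be the set of last points of the walks of color $i$ that
start in $\{m_i=0\}$, and let $e_i$ be the $i$-th standard basis vector. For $m$
of color $i$ set $v(m):=e_i$ if $m\in R_i$, and $v(m):=-e_i$ otherwise. Since
$R_i$ contains all points of color $i$ with $m_i=0$ and none with $m_i=k$, we
always have $m+v(m)\in G_k$.

For $z\in[0,k]^d$ the weights of multilinear interpolation,
$\lambda_m(z):=\prod_{j}\max\{0,1-|z_j-m_j|\}$, satisfy $\sum_m\lambda_m(z)=1$
and $\sum_m\lambda_m(z)m=z$. Hence $z\mapsto\sum_m\lambda_m(z)(m+v(m))$ maps
$[0,k]^d$ continuously into itself, and at a fixed point $z$ we have
$\sum_m\lambda_m(z)v(m)=0$. So for some $i$ there are points $m,m'$ of positive
weight with $v(m)=e_i$ and $v(m')=-e_i$. Points of positive weight are adjacent.
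As both points have color $i$ and $m\in R_i$, we get $m'\in R_i$, a
contradiction.
\end{proof}

\section{Permeability and Nagata dimension}\label{sec:main}
This section is devoted to the following result.

\begin{theorem}[{\cite[Theorem~3.16]{LRST}}]\label{th:main}
Let $d\ge2$. Every set $\Theta\subset\R^d$ with $\dim_N(\Theta)\le d-2$ is null
permeable.
\end{theorem}

From now on we fix such a set $\Theta$ and a constant $c$ as in
Definition~\ref{def:nagata} for $n=d-2$.

\subsection{Crossing a thin box}
We first find paths that keep their distance from $\Theta$, at the price of
missing the prescribed end points by a little.

\begin{lemma}\label{lem:cross}
For each $\eta\in(0,1]$ there are constants $q_\eta\in(0,1]$ and $L_\eta<\infty$
with the following property. If $r>0$ and $x,y\in\R^d$ satisfy
$\norm{y-x}\le3r$, then there is a path $\alpha$ from a point of $B_{\eta r}(x)$
to a point of $B_{\eta r}(y)$ with
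\[
\dist(\alpha,\Theta)\ge q_\eta r\qquad\text{and}\qquad\ell(\alpha)\le L_\eta r.
\]
\end{lemma}

\begin{proof}
Set
\[
k:=\Big\lceil\frac{40d}{c\eta}\Big\rceil,\qquad s:=\frac{\eta r}{2d},\qquad
h:=\frac{4r}{k},
\]
so that $5h\le cs\le s$. Let $\mathcal U_1,\ldots,\mathcal U_{d-1}$ be the
families that Definition~\ref{def:nagata} provides for this $s$. Choose
orthonormal vectors $u_1,\ldots,u_{d-1}$ orthogonal to $y-x$, and place the board
$G_k$ in $\R^d$ by
\[
p(m):=x+\frac{m_d}{k}(y-x)+\frac{2s}{k}\sum_{i=1}^{d-1}m_iu_i .
\]
Because $2s(d-1)<\eta r\le r$, the map $p$ sends the face $\{m_d=0\}$ into
$B_{\eta r}(x)$, the face $\{m_d=k\}$ into $B_{\eta r}(y)$, and adjacent points
to points at distance at most $h$.

Color $m\in G_k$ with the least $i<d$ such that $\dist(p(m),U)<2h$ for some
$U\in\mathcal U_i$. If there is no such $i$, color it with $d$.
Lemma~\ref{lem:hex} gives a walk of some color $i$ from $\{m_i=0\}$ to
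$\{m_i=k\}$. After deleting loops, it has at most $(k+1)^d$ terms.

Suppose that $i<d$. Members of $\mathcal U_i$ that witness the color of two
consecutive terms have distance less than $2h+h+2h\le cs$, so they coincide.
Thus one member of $\mathcal U_i$ serves the whole walk, and the images of its
two ends have distance less than $s+4h<2s$. But the $u_i$-component of their
difference is $2s$, a contradiction.

Therefore $i=d$, and the image of each term of the walk has distance at least
$2h$ from $\Theta$. Joining consecutive images by line segments, we obtain a path
$\alpha$ with $\dist(\alpha,\Theta)\ge h$ and $\ell(\alpha)\le(k+1)^dh$. So we
may take $q_\eta:=4/k$ and $L_\eta:=4(k+1)^d/k$.
\end{proof}

Put $q:=q_1$ and $M:=L_q+2$, and call a point $z$ an {\em $r$-hole} if
$B_{qr}(z)\cap\Theta=\emptyset$. Lemma~\ref{lem:cross} has two immediate
consequences for every $r>0$.
\begin{itemize}
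\item[(H1)] {\em Each ball $B_r(x)$ contains an $r$-hole.} Indeed, apply the
lemma with $\eta=1$ and $y=x$, and take the initial point of $\alpha$.
\item[(H2)] {\em Any two $r$-holes $x,y$ with $\norm{y-x}\le3r$ are joined by a
path in $\R^d\setminus\Theta$ of length at most $Mr$.} Indeed, apply the lemma
with $\eta=q$, and extend $\alpha$ to $x$ and $y$ by line segments inside
$B_{qr}(x)$ and $B_{qr}(y)$.
\end{itemize}

\subsection{From holes to short paths}
For distinct $x,y\in\R^d$ let $\varrho(x,y)$ be the infimum of the lengths of all
paths $\gamma$ from $x$ to $y$ with $\gamma\cap\Theta\subset\{x,y\}$. The points
$x$ and $y$ are allowed to lie in $\Theta$. Set
\[
K:=\sup_{x\ne y}\frac{\varrho(x,y)}{\norm{y-x}} .
\]
Since the constant path serves for $x=y$, Theorem~\ref{th:main} is the assertion
that $K\le1$.

\begin{lemma}\label{lem:chain}
The constant $K$ is finite.
\end{lemma}

\begin{proof}
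Let $x\ne y$ and $r_n:=2^{-n}\norm{y-x}$ for $n\ge0$. By (H1) there are
$r_n$-holes $x_n\in B_{r_n}(x)$ and $y_n\in B_{r_n}(y)$. The points $x_0,y_0$ are
$r_0$-holes at distance at most $3r_0$. For $n\ge1$ the points $x_{n-1},x_n$ are
$r_n$-holes at distance at most $r_{n-1}+r_n=3r_n$, and so are $y_{n-1},y_n$.
Thus (H2) joins consecutive terms of
\[
\ldots,x_2,x_1,x_0,y_0,y_1,y_2,\ldots
\]
by paths in $\R^d\setminus\Theta$ of total length at most
$Mr_0+2M\sum_{n\ge1}r_n=3Mr_0$. These paths shrink to $x$ at one end of the
sequence and to $y$ at the other. Their concatenation, completed by $x$ and $y$,
is therefore a path, and it shows that $\varrho(x,y)\le3M\norm{y-x}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Fix $t\in(0,\frac14)$. Let $x\ne y$, and put $r:=\norm{y-x}$ and
$w:=\frac12(x+y)$. By (H1) there is a $tr$-hole $z\in B_{tr}(w)$. The
parallelogram law gives
\[
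\big(\norm{z-x}+\norm{y-z}\big)^2\le2\norm{z-x}^2+2\norm{y-z}^2
=r^2+4\norm{z-w}^2\le(1+2t^2)^2r^2 .
\]
Both $\norm{z-x}$ and $\norm{y-z}$ exceed $r/4$. So there is a point $a\ne x$ on
$\overline{xz}$ with $\norm{z-a}=\frac12qtr$. The segment $\overline{az}$,
including its ends, is disjoint from $\Theta$. Going from $x$ to $a$, then along
this segment, and then from $z$ to $y$, we obtain
\begin{align*}
\varrho(x,y)&\le K\norm{a-x}+\norm{z-a}+K\norm{y-z}\\
&=K\big(\norm{z-x}+\norm{y-z}\big)-(K-1)\norm{z-a}\\
&\le\Big(K(1+2t^2)-\tfrac12(K-1)qt\Big)r .
\end{align*}
Divide by $r$ and take the supremum over $x\ne y$. As $K$ is finite by
Lemma~\ref{lem:chain}, we may subtract it from both sides, which leaves
\[
(K-1)q\le4Kt .
\]
Letting $t\to0$ gives $K\le1$.
\end{proof}

\begin{remark}
A hyperplane is not null permeable, so Theorem~\ref{th:main} implies
$\dim_N(\R^{d-1})\ge d-1$, a statement of the type of Lebesgue's covering
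theorem. One should therefore expect every proof to contain a topological
ingredient such as Lemma~\ref{lem:hex}.
\end{remark}

\end{document}
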